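\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{{\cal M}}
\newcommand{\F}{{\cal F}}
\newcommand{\B}{{\cal B}}
\newcommand{\PT}{{\cal PT}}
\newcommand{\OO}{{\cal O}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title{An Elementary Proof of the Twistor Correspondence for
Hyper-Hermitian Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunajski's correspondence between complexified hyper-Hermitian
four-manifolds and twistor spaces fibred over $\CP^1$ is proved without
deformation theory, connections or quotient spaces. In one direction
Kodaira's theorem is replaced by a single application of Montel's theorem.
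In the other, the twistor space is obtained as the product of a real
four-ball with $\CP^1$, although no reality condition is assumed. The Lax
pair, the generalised second heavenly equation and the twisted photon are
each recovered in a few lines.
\end{abstract}

\section{Complexified hyper-Hermitian structures}

Let $\M$ be a complex four-manifold, and let $I,J,K$ be holomorphic
endomorphisms of $T\M$ with $I^2=J^2=K^2=IJK=-1$. They form a
hypercomplex structure if each
\[
{\cal J}=aI+bJ+cK,\qquad (a,b,c)\in S^2,
\]
has vanishing Nijenhuis tensor, or equivalently if both eigenbundles of each
$\cal J$ are integrable. A hyper-Hermitian structure is a hypercomplex
structure together with a holomorphic conformal structure whose local
representatives $g$ satisfy $g({\cal J}X,{\cal J}Y)=g(X,Y)$.

We shall work with the eigenbundles. For $\la\in\CP^1$ let
$\ell_\la\subset\C^2$ be the line through $(1,-\la)$, with $\ell_\infty$ the
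line through $(0,1)$. The following reformulation is well known
\cite{JV14,Kr15,Bi25}. Index conventions are given in the Appendix.

\begin{prop}\label{web}
A hyper-Hermitian structure on $\M$ is equivalent to a family of integrable
holomorphic distributions $D_\la$, $\la\in\CP^1$, such that at each point
$m$ there is an isomorphism
\begin{equation}\label{tensor}
T_m\M\cong S\otimes\C^2\quad\mbox{with}\quad
D_\la(m)\cong S\otimes\ell_\la\ \mbox{ for all }\la,
\end{equation}
where $\dim S=2$. All vectors in $D_\la$ are null. Locally $D_\la$ is
spanned by
\begin{equation}\label{lax}
L_A=\nabla_{A0'}-\la\nabla_{A1'},\qquad A=0,1,
\end{equation}
for a holomorphic null tetrad $\nabla_{AA'}$.
\end{prop}
{\bf Proof.}
The complexified quaternions form the algebra ${\rm End}(\C^2)$, whose
modules all have the form $S\otimes\C^2$. The unit imaginary quaternions are
the trace-free elements of $SU(2)$. Their eigenspaces are therefore
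$S\otimes\ell$ and $S\otimes\ell^\perp$, and every line $\ell$ occurs. Thus
a hypercomplex structure gives a family $D_\la$.

Given the family, let the quaternions act on the second factor in
(\ref{tensor}). Each $\cal J$ then equals $i$ on one fixed $D_\la$ and $-i$
on another. So it is independent of the choice of (\ref{tensor}),
holomorphic and integrable.

The $\cal J$ generate $SU(2)$, so the bilinear forms which they preserve are
the products $\beta\otimes\varepsilon$, where $\varepsilon$ is the area form
on $\C^2$. Such a product is symmetric exactly when $\beta$ is skew. Hence
there is a unique compatible metric up to scale, and it vanishes on
$S\otimes\ell_\la$. Finally, take a holomorphic frame $\nabla_{A0'}$ of
$D_0$, and let $\nabla_{A1'}$ be its image under an element of
${\rm End}(\C^2)$ sending $(1,0)$ to $(0,1)$. Then (\ref{lax}) spans
$D_\la$, and the metric has the holomorphic representative
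$g=\varepsilon_{AB}\,e^{A0'}e^{B1'}$.
\done

Together the $D_\la$ form an integrable holomorphic distribution $D$ of rank
two on $\F=\M\times\CP^1$, tangent to the level sets of $\la$. By the
Frobenius theorem, near any point of $\F$ there is a holomorphic submersion
\begin{equation}\label{frob}
\phi=(\om^0,\om^1,\la),\qquad \ker d\phi=D .
\end{equation}
Near any common point, two such maps differ by a local biholomorphism of the
target.

The main theorem of Dunajski's paper \cite{Du99} is the twistor
correspondence for these structures. It is Proposition 4 both there and here,
and we prove it in Section 3. The only tools are the theorems of Frobenius
and Montel, the inverse function theorem, and the textbook fact that
\begin{itemize}
\item[$(*)$] an injective holomorphic map between open subsets of $\C^n$ has
nowhere vanishing Jacobian \cite[p.~19]{GH78}.
\end{itemize}
Section 2 derives the Lax pair and the field equation of \cite{Du99}, and is
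not needed for that proof. The twisted photon is identified in
Subsection 3.1. Section 4 contains remarks on uniqueness and on real slices.

\section{The Lax pair and its potentials}

The next two statements are due to Dunajski \cite{Du99}. As in that paper,
their converse parts are local and involve a choice of conformal scale.

\begin{lemma}\label{laxlemma}
Independent holomorphic vector fields $\nabla_{AA'}$ with $[L_0,L_1]=0$ for
all $\la$ form a null tetrad of a hyper-Hermitian structure. Locally, every
hyper-Hermitian structure has such a tetrad.
\end{lemma}

\begin{prop}\label{heaven}
If two holomorphic functions $\Theta_C(x^A,w^A)$ satisfy
\begin{equation}\label{field}
E_C:=\frac{\p^2\Theta_C}{\p x_A\p w^A}
+\frac{\p\Theta_B}{\p x^A}\frac{\p^2\Theta_C}{\p x_A\p x_B}=0,
\end{equation}
then the metric
\begin{equation}\label{metric}
g=dx_A\,dw^A+\frac{\p\Theta_A}{\p x^B}\,dw^B dw^A
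\end{equation}
is hyper-Hermitian. Locally, every hyper-Hermitian structure is represented
by such a metric.
\end{prop}

For the Riemannian form of the lemma see \cite{Jo95}, and for a treatment of
the proposition by webs see \cite{Kr15}. We obtain both from the Taylor
series of $\om^A$, a device used for hyper-K\"ahler metrics in \cite{DM00}.

\medskip\noindent
{\bf Proof of Lemma \ref{laxlemma} and Proposition \ref{heaven}.}
Commuting fields span an integrable distribution, so the first part of the
lemma follows from Proposition \ref{web}. The metric (\ref{metric}) has the
tetrad
\begin{equation}\label{tetrad}
\nabla_{A0'}=\frac{\p}{\p x^A},\quad
\nabla_{A1'}=\frac{\p}{\p w^A}-\frac{\p\Theta^B}{\p x^A}\frac{\p}{\p x^B},
\quad\mbox{for which}\quad
[L_0,L_1]=-\la^2E^C\frac{\p}{\p x^C}.
\end{equation}
This gives the first part of the proposition.

Now take any hyper-Hermitian structure, and expand (\ref{frob}) about
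$\la=0$:
\[
\om^A=w^A+\la x^A-\la^2\Theta^A+\cdots.
\]
The common kernel of the $dw^B$ is $D_0$, so the matrix $\nabla_{A1'}w^B$ is
invertible. Make it the identity by a change of frame in the index $A$. The
first three coefficients of $L_A\om^B=0$ then read
\[
\nabla_{A0'}w^B=0,\qquad \nabla_{A0'}x^B=\delta_A^B,\qquad
\nabla_{A1'}x^B=-\nabla_{A0'}\Theta^B .
\]
Hence $(x^A,w^A)$ are coordinates, and the tetrad is (\ref{tetrad}). The
bracket $[L_0,L_1]$ lies in $D_0$ by (\ref{tetrad}), and in $D_\la$ by
integrability. Since $D_0\cap D_\la=0$ for $\la\neq0$, it vanishes.
\done

\section{The twistor correspondence}

Let $\mu:\PT\to\CP^1$ be a holomorphic map from a complex three-manifold.
It is a submersion along any section, so we may discard its critical points.
The normal bundle of a section $s$ is $N=s^*\ker d\mu$. We give the set of
holomorphic sections the topology of uniform convergence.

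A four-dimensional family of sections consists of a complex four-manifold
$\M$ and a holomorphic map
\[
q:\M\times\CP^1\longrightarrow\PT
\]
such that the maps $s_m=q(m,\cdot)$ are pairwise distinct sections of $\mu$.
Nothing is assumed about the rank of $q$. We write
$q_\la=q(\cdot,\la):\M\to\mu^{-1}(\la)$.

\begin{prop}[\cite{Du99}]\label{main}
Suppose that a complex three-manifold $\PT$ carries
\begin{itemize}
\item[(A)] a holomorphic projection $\mu:\PT\to\CP^1$,
\item[(B)] a four-dimensional family $\M$ of sections of $\mu$, each with
normal bundle $\OO(1)\oplus\OO(1)$.
\end{itemize}
Then $\M$ is open in the space of all sections, and the distributions
$D_\la=\ker dq_\la$ define a hyper-Hermitian structure on this moduli space.
Conversely, every point of a hyper-Hermitian four-manifold has a
neighbourhood whose structure arises in this way.
\end{prop}

\noindent{\bf Remarks}
\begin{itemize}
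\item[(i)] The converse is local, like the theorem of Penrose \cite{Pe76}
from which \cite{Du99} takes its twistor space. The restriction is left
implicit in \cite{Du99}, but it is necessary. On a flat torus $\C^4/\Lambda$
in which the leaves of $D_0$ are dense, $q_0$ would be constant,
contradicting $\ker dq_0=D_0$.

\item[(ii)] The proof in \cite{Du99} combines the nonlinear graviton
theorem, the Ward transform \cite{Wa77} and a criterion of Boyer
\cite{Bo88}. The shortest earlier argument known to us goes back to
\cite{HKLR87}, and is given by Jardim and Verbitsky
\cite[Proposition 2.11]{JV14} and Bielawski \cite[\S1.3]{Bi25}. It consists
of a little linear algebra, which we keep, and two substantial inputs, which
we remove.

The first input is Kodaira's deformation theorem \cite{Ko62}, or the theory
of Douady spaces. It supplies the moduli space and the isomorphism
$T_m\M\cong H^0(N)$; see \cite{WX24} for a full account. The second is that
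the leaf space $\F/D$ is a Hausdorff manifold. This is either assumed, as in
\cite[\S1.3]{Bi25}, or arranged by means of geodesically convex
neighbourhoods (compare \cite{Le83}).

\item[(iii)] In place of the first input we use Lemma \ref{two} below. Its
proof is a standard rescaling argument, and evaluation of sections at two
points also appears in \cite{Bi25}. In place of the leaf space we use a real
transversal to $D$. Transversals to holomorphic foliations are a classical
source of complex manifolds \cite{Ha85,LN96}, and our choice of transversal
imitates the Riemannian twistor space \cite{AHS78}.
\end{itemize}

The forward direction rests on the following lemma.

\begin{lemma}\label{two}
A section $s$ with normal bundle $N\cong\OO(1)\oplus\OO(1)$ has a
neighbourhood, in the space of all sections, on which the map
$t\mapsto(t(0),t(\infty))$ is injective.
\end{lemma}
{\bf Proof.}
Otherwise there are sections $t_n\neq t_n'$, both tending to $s$, which agree
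at $0$ and $\infty$. Choose finitely many open discs
$\Delta_i'\Subset\Delta_i$ such that the $\Delta_i'$ cover $\CP^1$ and
$s(\overline{\Delta}_i)$ lies in a chart $(z_i,\mu)$, with $z_i\in\C^2$. For
large $n$ put
\[
u_i^n=z_i\circ t_n-z_i\circ t_n'\ \mbox{ on }\Delta_i,\qquad
c_n=\max_i\,\sup_{\Delta_i'}|u_i^n|>0 .
\]
Integrating $\p z_i/\p z_j$ along the segment from $z_j(t_n'(\la))$ to
$z_j(t_n(\la))$ gives
\[
u_i^n=G_{ij}^n\,u_j^n\quad\mbox{on }\Delta_i\cap\Delta_j,
\]
where the $G^n_{ij}$ converge uniformly to the bounded transition matrices
$(\p z_i/\p z_j)\circ s$ of $N$. Each point of $\Delta_i$ lies in some
$\Delta_j'$, so the functions $u_i^n/c_n$ are uniformly bounded on
$\Delta_i$. By Montel's theorem a subsequence converges uniformly on compact
subsets of every $\Delta_i$. The limits form a holomorphic section of $N$
which vanishes at $0$ and $\infty$, and which is non-zero by the choice of
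$c_n$. But a non-zero section of $\OO(1)$ has only one zero.
\done

\noindent{\bf Proof of Proposition \ref{main}.}
Assume (A) and (B). By Lemma \ref{two} the map of four-manifolds
\[
(q_0,q_\infty):\M\longrightarrow\mu^{-1}(0)\times\mu^{-1}(\infty)
\]
is locally injective, so by $(*)$ it is a local biholomorphism. Any section
$t$ close to $s_m$ therefore agrees at $0$ and $\infty$ with some $s_{m'}$,
where $m'$ is close to $m$. The lemma gives $t=s_{m'}$, so $\M$ is open among
all sections.

Let $N$ be the normal bundle of $s_m$. A vector $v\in T_m\M$ defines the
section $\la\mapsto dq_\la(v)$ of $N$, and $v$ is determined by the values of
this section at $0$ and $\infty$. Counting dimensions, we obtain
\[
T_m\M\cong H^0(N)\cong S\otimes H^0(\OO(1)),\qquad S=\C^2 .
\]
Identify $a\la+b\in H^0(\OO(1))$ with $(a,b)\in\C^2$. The sections of $N$
which vanish at $\la$ then form $S\otimes\ell_\la$, so $D_\la=\ker dq_\la$
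satisfies (\ref{tensor}). In particular $q_\la$ is a submersion, and its
vertical distribution $D_\la$ is holomorphic and integrable. By Proposition
\ref{web}, $\M$ is hyper-Hermitian.

\medskip
For the converse, fix a point $o$ of a hyper-Hermitian manifold $\M$. Choose
holomorphic coordinates $y^a$ centred at $o$ with $g(o)=\sum(dy^a)^2$. Let
$\B$ be an open ball about $o$ in the real slice $y\in\R^4$, so small that
${\rm Re}\,g$ is positive definite on $T\B$. Define
\[
\PT=\B\times\CP^1\subset\F,\qquad \mu=\la .
\]
The vectors of $D_\la$ are null, so $\PT$ is tangent to no non-zero vector of
$D$. Since $\PT$ has real dimension six, each map $\phi$ in (\ref{frob})
restricts to a local diffeomorphism on $\PT$. These restrictions differ by
local biholomorphisms. They therefore make $\PT$ a complex three-manifold on
which $\mu$ is holomorphic. This is (A).

Near a point of $\PT$, the map
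\[
r=(\phi|_{\PT})^{-1}\circ\phi
\]
slides $\F$ along the leaves of $D$ onto $\PT$. It is a holomorphic
submersion with $\ker dr=D$ and $\mu\circ r=\la$. Composing $\phi$ with a
biholomorphism does not change $r$, so any two such maps agree near each
point of $\PT$ where both are defined. Cover $\CP^1$ by the interiors of
finitely many closed discs $\Delta_i$, with a map $r_i$ defined near
$\{o\}\times\Delta_i$. By compactness, $o$ has a neighbourhood $U$ in $\M$
such that $r_i$ is defined on $U\times\Delta_i$ and $r_i=r_j$ on
$U\times(\Delta_i\cap\Delta_j)$. We obtain a holomorphic submersion
\[
q:U\times\CP^1\longrightarrow\PT,\qquad \mu\circ q=\la,\qquad
\ker dq_\la=D_\la .
\]

Each $s_m=q(m,\cdot)$ is a section, and the maps $dq_\la$ identify its normal
bundle with the bundle of quotients $T_m\M/D_\la$. By (\ref{tensor}) this is
\[
S\otimes\big(\OO^2/\OO(-1)\big)\cong\OO(1)\oplus\OO(1).
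\]
Since $D_0\cap D_\infty=0$, the map $(q_0,q_\infty)$ is an immersion, so the
$s_m$ are distinct once $U$ is small. This is (B). The structure induced on
$U$ is the given one, because $\ker dq_\la=D_\la$.
\done

\subsection{The twisted photon}

The proof in \cite{Du99} passes through the line bundle
$L=K_{\PT}^*\otimes\mu^*\OO(-4)$, where $K_{\PT}$ is the canonical bundle. We
have not needed $L$, and its interpretation now follows directly.

Shrink $\M$ so that it has a tetrad as in Lemma \ref{laxlemma}, with metric
$g$. Put $\nu=e^{00'}\wedge e^{10'}\wedge e^{01'}\wedge e^{11'}$ and
\[
\Sigma(\la)=\nu(L_0,L_1,\cdot,\cdot)
=(e^{01'}+\la e^{00'})\wedge(e^{11'}+\la e^{10'}).
\]
The three coefficients of $\Sigma$ span the self-dual two-forms. Define a
one-form $A$ on $\M$ by ${\cal L}_{\nabla_{BB'}}\nu=-A(\nabla_{BB'})\,\nu$.
In what follows $d$ acts at fixed $\la$.

\begin{prop}\label{photon}
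The form $A$ is the Lee form of $g$, that is, $d\Sigma=-A\wedge\Sigma$. The
field $dA$ is anti-self-dual, and $L$ is its Ward bundle: local sections of
$L$ correspond to local solutions of
\begin{equation}\label{ward}
L_B\,\rho+A(L_B)\,\rho=0,\qquad B=0,1,
\end{equation}
on $\F$. If $L$ is trivial, then $g$ is conformally hyper-K\"ahler.
\end{prop}
With this normalisation of $A$, the factor $1/2$ written in \cite{Du99} does
not occur in (\ref{ward}).

\medskip\noindent
{\bf Proof.}
The $L_B$ commute, so ${\cal L}_{L_B}\Sigma=-A(L_B)\Sigma$. They also
annihilate $\Sigma$, and hence by Cartan's formula they annihilate
$d\Sigma+A\wedge\Sigma$. A three-form in four dimensions which is annihilated
by two independent vectors is zero. Differentiating $d\Sigma=-A\wedge\Sigma$
gives $dA\wedge\Sigma=0$ for all $\la$, so $dA$ is anti-self-dual.

We have $L^*=\Lambda^2(\ker d\mu)^*\otimes\mu^*\OO(2)$. Its pull-back to $\F$
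is $\Lambda^2(T\M/D)^*\otimes\OO(2)$, which is trivialised by $\Sigma$. A
section $f\Sigma$ descends locally to $\PT$ exactly when
${\cal L}_{L_B}(f\Sigma)=0$, that is, when $L_Bf=A(L_B)f$. Equation
(\ref{ward}) is the dual condition.

A trivialisation of $L$ gives a nowhere vanishing solution $f$ on all of
$\F$. By Liouville's theorem $f$ is independent of $\la$, so $df=fA$. Then
$d(f\Sigma)=0$, and $fg$ is hyper-K\"ahler.
\done

\subsection{Example}

For the metrics (\ref{metric}) a transversal can be written down. Put
$w^A=(w,z)$ and restrict to the slice $x^A=(\bar z,-\bar w)$, on which
\[
g=|dw|^2+|dz|^2+\frac{\p\Theta_A}{\p x^B}\,dw^Adw^B .
\]
This form is in general complex. Its real part is positive wherever the
matrix $\p\Theta_A/\p x^B$ has operator norm less than one, and any ball in
that region can serve as $\B$. For $\Theta_A=0$ we may use the whole slice.
The charts are then $(w+\la\bar z,\ z-\la\bar w,\ \la)$ and its counterpart
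at $\la=\infty$, so $\PT$ is the total space of $\OO(1)\oplus\OO(1)$.

\section{Further remarks}

\subsection{Uniqueness}

The germ of $\PT$ along $s_o$ does not depend on $\B$. Indeed, let
$q':U\times\CP^1\to\PT'$ be any twistor space inducing the same structure.
Then $q'$ is a submersion with kernel $D$, so locally it is one of the maps
(\ref{frob}). Its restriction to $(\B\cap U)\times\CP^1$ is thus a local
biholomorphism over $\CP^1$. This restriction is injective on the compact
curve $\{o\}\times\CP^1$, and hence on a neighbourhood of it. So the two
constructions in Proposition \ref{main} are mutually inverse on germs.

If the leaf space $\F/D$ happens to be a manifold, the computation of the
normal bundle applies unchanged to the quotient map, at every point of $\M$.

\subsection{Real slices and deformations}

To make $\B\times\CP^1$ a complex manifold we used only that $\B$ is a real
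four-dimensional submanifold with no non-zero null tangent vectors. If $\M$
is the complexification of a Riemannian hyper-Hermitian manifold, we may take
$\B$ to be the whole real slice. This gives the usual sphere bundle of
complex structures.

Kodaira's theorem also shows that a single section with normal bundle
$\OO(1)\oplus\OO(1)$ belongs to a four-dimensional family, which is useful
when verifying (B) in examples. We have not reproved this. In Proposition
\ref{main}, as in \cite{Du99}, the family is part of the hypothesis.

\section{Appendix}

Indices $A,B,\ldots$ take the values $0,1$, and primed indices take the
values $0',1'$. Repeated indices are summed. The symbols $\varepsilon_{AB}$
and $\varepsilon^{AB}$ are skew, with $\varepsilon_{01}=\varepsilon^{01}=1$,
and
\[
x_B=x^A\varepsilon_{AB},\qquad \Theta^A=\varepsilon^{AB}\Theta_B,\qquad
\frac{\p}{\p x_A}=\varepsilon^{AB}\frac{\p}{\p x^B}.
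\]
The coframe dual to $\nabla_{AA'}$ is $e^{AA'}$, and juxtaposition of
one-forms denotes the symmetric product. A null tetrad is a frame for which
$\varepsilon_{AB}\,e^{A0'}e^{B1'}$ represents the conformal structure. For
the tetrad (\ref{tetrad}),
\[
e^{A0'}=dx^A+\frac{\p\Theta^A}{\p x^B}\,dw^B,\qquad e^{A1'}=dw^A .
\]
The real tangent space of a complex manifold is identified with its
holomorphic tangent space, so that $T_m\B$ is a real subspace of $T_m\M$.

\end{document}
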